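\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\mL}{\mathrm L}
\newcommand{\mH}{\mathrm H}
\newcommand{\cTF}{c_{\rm TF}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\tl}{\tilde\ell}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}
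\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The optimal gradient correction to the LT inequality in one dimension]{The optimal gradient correction to the semiclassical Lieb--Thirring inequality in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the kinetic energy of fermions on the line is at least the Thomas--Fermi energy minus the von Weizs\"acker energy of their density. This lowers the gradient coefficient in an inequality of Carvalho Corso and Garrigue from $3$ to $1$, and we show that no smaller coefficient is possible. We also find the optimal finite-size correction to leading order in the particle number, and a sharp version of the inequality on the torus.

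We then give two applications to density functional theory. First, the kinetic-energy functional differs from its Thomas--Fermi approximation by at most the von Weizs\"acker energy, with the best constant on both sides. Second, its gradient expansion, with coefficient $-1/3$, holds in the high-density limit for every density profile of finite kinetic energy.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Orbital-free density functional theory rests on explicit approximations of the kinetic energy $T$ in terms of the density $\rho$. In one dimension the two basic ingredients are the Thomas--Fermi energy $\frac{\pi^2}{3}\int\rho^3$ and the von Weizs\"acker energy $G(\rho)=\int|(\sqrt\rho)'|^2$. March and Young \cite{MY} showed in 1958 that their sum is an upper bound for the least kinetic energy at given density.

Lower bounds are provided by Lieb--Thirring (LT) inequalities \cite{LT}. The Thomas--Fermi energy alone is not a lower bound: the best constant in front of $\int\rho^3$ is $\pi^2/4$, by a recent theorem of Read and Schulz \cite{RS}. One can recover the semiclassical constant by paying with a gradient term. Indeed, Carvalho Corso and Garrigue \cite[Theorem 2.1]{CG} proved that every state with $N\in\N$ particles on the line satisfies
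\begin{equation}\label{eq:CG}
 T+3G(\rho)\geq\frac{\pi^2}{3}\Big(1+\frac2{N^2}\Big)\int_\R\rho^3 .
\end{equation}
The constant on the right is optimal once the coefficient $3$ has been fixed. This leaves open how large the gradient correction really has to be. We show here that the answer is $1$, so that the March--Young bound has an exact mirror image.

\subsection{Main contributions}
We obtain the following results.
\begin{enumerate}
\item The inequality $T+\lambda G(\rho)\geq\frac{\pi^2}{3}\int\rho^3$ holds for all states on the line if and only if $\lambda\geq1$. The same is true on the torus after adding a shell term.
\item For every $\lambda\geq1$, we determine the best constant for $N$ particles up to an error $o(N^{-2})$.
\item The Thomas--Fermi--von Weizs\"acker approximation gives the first two terms of the high-density expansion of the kinetic-energy functional on the line, without smoothness or positivity assumptions on the density.
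\end{enumerate}

\section{Main results}

We state the inequalities first and their applications next. The section ends with a guide to the proofs and a discussion of the literature.

For $\Omega=\R$ or $\Omega=\T=\R/\Z$, let $\mathfrak S(\Omega)$ be the set of trace-class operators $0\leq\gamma\leq1$ on $\mL^2(\Omega)$ with $T[\gamma]:=\Tr(-\partial_x^2\gamma)<\infty$. We write $\rho_\gamma$ for the density of $\gamma$, and
\[
 G(\rho):=\int_\Omega|(\sqrt\rho)'|^2,\qquad \cTF:=\frac{\pi^2}{3}.
\]

\subsection{Gradient-corrected Lieb--Thirring inequalities}

\begin{theorem}[Optimal gradient correction on the line]\label{thm:line}
Every $\gamma\in\mathfrak S(\R)$, with density $\rho$, satisfies
\begin{equation}\label{eq:line}
 T[\gamma]+G(\rho)\geq\frac{\pi^2}{3}\int_\R\rho^3 .
\end{equation}
Both constants are optimal. The inequality fails if $G$ is replaced by $\lambda G$ with $\lambda<1$, and $\pi^2/3$ cannot be increased, whatever the coefficient of $G$.
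\end{theorem}

The constant $\pi^2/3$ does improve when the particle number is bounded. Set
\[
 c_N(\lambda):=\inf\Big\{\frac{T[\gamma]+\lambda G(\rho_\gamma)}{\int_\R\rho_\gamma^3}:\ \gamma\in\mathfrak S(\R),\ 0<\Tr\gamma\leq N\Big\}.
\]
If $\lambda<1$, then $c_N(\lambda)<\cTF$ for all large $N$ by Theorem~\ref{thm:line}. The next result covers all other $\lambda$.

\begin{theorem}[Finite-size correction]\label{thm:finite}
There are numbers $\varepsilon_N\in[0,2)$ with $\varepsilon_N\to0$ such that, for all $N\in\N$ and $\lambda\geq1$,
\begin{equation}\label{eq:finite}
 \frac{\pi^2}{3}\Big(1+\frac{3\lambda-1-\varepsilon_N}{4N^2}\Big)\leq c_N(\lambda)\leq\frac{\pi^2}{3}\Big(1+\frac{3\lambda-1}{4N^2}\Big).
\end{equation}
\end{theorem}

On the torus we use the shell term $\cS(\rho):=(\int_\T\rho^{-1})^{-1}$ of \cite{CG}, with $1/\infty=0$.

\begin{theorem}[Optimal gradient correction on the torus]\label{thm:torus}
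Every $\gamma\in\mathfrak S(\T)$, with density $\rho$, satisfies
\begin{equation}\label{eq:torus}
 T[\gamma]+G(\rho)\geq\frac{\pi^2}{3}\int_\T\rho^3-\frac{\pi^2}{3}\cS(\rho).
\end{equation}
Equality holds for the free Fermi sea with any odd number of particles. The inequality fails if $G$ is replaced by $\lambda G$ with $\lambda<1$.
\end{theorem}

\begin{remark}[Comparison with \eqref{eq:CG}]
The inequality of Sz.-Nagy \cite{Nagy} states that
\begin{equation}\label{eq:Nagy}
 G(\rho)\geq\frac{\pi^2}{4N^2}\int_\R\rho^3\qquad\text{whenever }\int_\R\rho\leq N .
\end{equation}
As a lower bound on $T$, \eqref{eq:line} is better than \eqref{eq:CG} as soon as the two sides of \eqref{eq:Nagy} differ by a factor larger than $4/3$. Theorem~\ref{thm:finite} reduces this factor to $1+o(1)$.
\end{remark}

\begin{remark}[What remains open]
We expect that $\varepsilon_N=0$ is admissible for every $N$, that is, that the optimizers of \eqref{eq:CG} remain optimal down to $\lambda=1$. We prove this only asymptotically, so our results do not contain \eqref{eq:CG} at fixed $N$. We also do not determine $\lim_Nc_N(\lambda)$ for $0<\lambda<1$. By Theorem~\ref{thm:line} and \cite{RS}, it lies in $[\frac{\pi^2}{12}(3+\lambda),\frac{\pi^2}3)$.
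\end{remark}

\subsection{Applications to density functional theory}

For $\sqrt\rho\in\mH^1(\R)$, the kinetic-energy functional is
\[
 T_{\rm L}(\rho):=\inf\{T[\gamma]:\gamma\in\mathfrak S(\R),\ \rho_\gamma=\rho\}.
\]
Theorem~\ref{thm:line} and the March--Young bound combine as follows.

\begin{corollary}[Sharp error of the Thomas--Fermi approximation]\label{cor:two}
For every density with $\sqrt\rho\in\mH^1(\R)$,
\[
 -G(\rho)\leq T_{\rm L}(\rho)-\frac{\pi^2}{3}\int_\R\rho^3\leq G(\rho).
\]
On neither side can $G$ be replaced by $\lambda G$ with $\lambda<1$.
\end{corollary}

For a fixed profile and many particles, we can identify the error.

\begin{theorem}[Gradient expansion]\label{thm:expansion}
Let $\sqrt\rho\in\mH^1(\R)$ and $\int_\R\rho=1$. Then, as $N\to\infty$ through real values,
\[
 T_{\rm L}(N\rho)=\frac{\pi^2}{3}N^3\int_\R\rho^3-\frac N3G(\rho)+o(N).
\]
\end{theorem}

\subsection{Outline of the proofs}

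In Section~\ref{sec:LT} we attach to each point $x$ a probability measure $\mu_x$ on $[-1,1]$. It records how the orbitals present at $x$ share their mass between the two sides of $x$. We then construct a quadratic functional $F(\mu)$ whose derivative along $x\mapsto\mu_x$ obeys an exact Riccati identity with the constant $\pi^2/3$ (Lemma~\ref{lem:Riccati}). The remainder $\cE(\mu)$ is a double integral, and the main estimate is that its integrand is non-negative (Lemma~\ref{lem:positive}). Integration in $x$ gives \eqref{eq:line}. We reach the torus by lifting periodic states to the line. The counterexamples for $\lambda<1$ are Fermi seas whose density is modulated at twice the Fermi momentum.

In Section~\ref{sec:finite} we show that $\cE(\mu)$ can be small only near the uniform measure, and we bound it there by an explicit quadratic form. This leaves room for a small perturbation of $F$, which yields Theorem~\ref{thm:finite} and the lower bound in Theorem~\ref{thm:expansion}. The matching upper bound is obtained in Section~\ref{sec:DFT}, with trial states built from finite Blaschke products.

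\subsection{Connection with previous works}

\subsubsection*{Lieb--Thirring inequalities}
Nam \cite{Nam} and Seiringer and Solovej \cite{SS} proved gradient-corrected inequalities in every dimension. Their gradient coefficient diverges as the local constant approaches the semiclassical one. To our knowledge, the best previous coefficient at the semiclassical constant is the one in \eqref{eq:CG}, which comes from a Fourier argument in the cumulative-mass coordinate.

Our method is closer to that of Read and Schulz \cite{RS}, who extended a one-particle argument of Benguria and Loss \cite{BL}. From \cite{RS} we take the cumulative mass matrix, and the idea of differentiating a quadratic functional of its spectral measure and completing a square. The functional $F$ and the analysis of its remainder are new. The form of the resulting Riccati inequality resembles the two-dimensional quantum null energy condition \cite{Wall}. The mechanism behind the counterexamples is the Peierls instability \cite{Peierls}; see \cite{FLLS} for its role in LT inequalities at positive density.

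\subsubsection*{Gradient expansions}
The coefficient $-1/3$ is well known from formal semiclassics \cite{HKM,Burke}. In \cite[Theorem 2.8]{CG}, the expansion of Theorem~\ref{thm:expansion} is proved for integer $N$ with an explicit error $O(N)$. That error vanishes for hyperbolic-secant profiles, but in general it has the same order as the gradient term. For gradient expansions on the torus, see the recent preprint \cite{torus}. Our trial states are analogues of the reparametrized vacua that saturate the energy inequalities of conformal field theory \cite{FH}.

\section{Gradient-corrected Lieb--Thirring inequalities and their optimality}\label{sec:LT}

This section contains the proofs of Theorems~\ref{thm:line} and~\ref{thm:torus}.

\subsection{Spectral transforms and exact identities}

The variables $u,v$ range over $(0,1)$, and integrals without a stated domain or measure are over $(0,1)$ or $(0,1)^2$. For a function $f$ we abbreviate
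\[
 f=f(u),\qquad\tilde f=f(v),\qquad[f]=\frac{f(u)-f(v)}{u^2-v^2}.
\]
Let $\cP$ be the set of probability measures with compact support in $(-1,1)$, and put
\[
 r_u(\xi):=\frac1{1-u^2\xi^2},\qquad \ell(u):=\frac12\int_{-1}^1r_u(\xi)\dd\xi=\frac{\artanh u}{u}.
\]
To $\mu\in\cP$ we associate the functions
\begin{equation}\label{eq:abpq}
 a:=\int r_u\dd\mu,\quad b:=\int\xi r_u\dd\mu,\quad p:=\frac a\ell,\quad q:=\frac{ub}\ell,\quad C(u,v):=\frac{\Cov_\mu(r_u,r_v)}{uv}.
\end{equation}
These formulas also make sense for the uniform probability measure on $[-1,1]$. In that case $a=\ell$, $p=1$ and $q=0$, and we write $C_0$ for $C$. Partial fractions give
\begin{equation}\label{eq:partial}
 [a]=\int\xi^2r_ur_v\dd\mu,\qquad[u^2b]=\int\xi r_ur_v\dd\mu,\qquad[u^2a]=\int r_ur_v\dd\mu .
\end{equation}
In particular $uvC=[u^2a]-a\tilde a$. Moreover,
\begin{equation}\label{eq:basic}
 |q|\leq up,\qquad[a]\geq\nu:=\int\xi^2\dd\mu,\qquad[\ell]\geq\frac13,\qquad0\leq C\leq uv[a].
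\end{equation}
Here $C\geq0$ because $r_u$ and $r_v$ are both increasing in $\xi^2$. The upper bound on $C$ follows from $\Cov_\mu(r_u,r_v)\leq\int(r_u-1)(r_v-1)\dd\mu$ and $r_u-1=u^2\xi^2r_u$.

The substitution $u=\tanh t$ gives the classical values
\begin{equation}\label{eq:values}
 \int\ell=\frac{\pi^2}8,\qquad\int\ell^2=\frac{\pi^2}6,\qquad\int u^2\ell^4=\frac{\pi^4}{30}.
\end{equation}

\begin{lemma}[Integrals of divided differences]\label{lem:integrals}
If $f$ is continuous and of bounded variation on $[0,1]$, then $[f]$ is integrable and
\begin{equation}\label{eq:I1}
 \iint[f]=2\int\ell f-\frac{\pi^2}4f(0).
\end{equation}
Furthermore,
\begin{equation}\label{eq:I2}
 \int_0^1[\ell]\dd v=\frac12\ell^2,\qquad\int_0^1v\tl\,C_0\dd v=\frac16u\ell^3 .
\end{equation}
\end{lemma}

\begin{proof}
For the step function $\mathbf 1_{(w,1]}$, the divided difference is non-negative and has integral
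\[
 2\int_w^1\int_0^w\frac{\dd v\dd u}{u^2-v^2}=2\int_w^1\frac{\artanh(w/u)}u\dd u=2\int_w^1\ell .
\]
Integrating against $\mathrm df(w)$ gives $\iint[f]=2\int\ell\,(f-f(0))$, which is \eqref{eq:I1}.

Since $\ell=\sum_{k\geq0}u^{2k}/(2k+1)$, the coefficient of $u^{2j}$ in $\int_0^1[\ell]\dd v$ is
\[
 \sum_{k\geq0}\frac1{(2k+1)(2j+2k+3)}=\frac1{2j+2}\sum_{k=0}^j\frac1{2k+1}=\frac12\sum_{k=0}^j\frac1{(2k+1)(2j-2k+1)}.
\]
This proves the first identity in \eqref{eq:I2}. For the second, write
\begin{equation}\label{eq:split}
 uv\tl\,C_0=[u^2\ell^2]-u^2\ell\,[\ell]-\ell\tl^2 .
\end{equation}
With $u=\tanh t$ and $v=\tanh s$,
\begin{align*}
 2u\int_0^1[u^2\ell^2]\dd v&=\int_0^\infty(t^2-s^2)\big(\coth(t-s)+\coth(t+s)\big)\dd s\\
 &=2\int_0^t(t^2-s^2)\dd s+\int_\R x(2t-x)(\coth x-\sgn x)\dd x=\frac43t^3+\frac{\pi^2}3t .
\end{align*}
As $t=u\ell$, the $v$-integral of \eqref{eq:split} is $\frac23u^2\ell^3+\frac{\pi^2}6\ell-\frac12u^2\ell^3-\frac{\pi^2}6\ell=\frac16u^2\ell^3$.
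\end{proof}

\subsection{A Riccati identity}

Let $\mathcal H$ be a separable Hilbert space. We call $U\in\mH^1(\Omega;\mathcal H)$ \emph{admissible} if $\int_\Omega|U\rangle\langle U|\dd x\leq1$. If $\psi_j$ are the coordinates of such a $U$ in an orthonormal basis, then $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$ belongs to $\mathfrak S(\Omega)$, with $\rho_\gamma=|U|^2$ and $T[\gamma]=\int_\Omega|U'|^2$. By the spectral theorem, every $\gamma\in\mathfrak S(\Omega)$ arises in this way.

In this subsection we fix $\gamma\in\mathfrak S(\R)$ with $\|\gamma\|<1$, a corresponding $U$, and $\rho=|U|^2$. On the open set $\{\rho>0\}$ define
\[
 \phi:=\frac U{\sqrt\rho},\qquad D:=\frac1\rho\,\partial_x,\qquad X(x):=\int_\R\sgn(y-x)\,|U(y)\rangle\langle U(y)|\dd y .
\]
Then $\|X\|\leq\|\gamma\|<1$, $DX=-2|\phi\rangle\langle\phi|$ and $\Re\inner{D\phi,\phi}=0$. Let $\mu=\mu_x\in\cP$ be the spectral measure of $X(x)$ in the unit vector $\phi(x)$. The quantities \eqref{eq:abpq} are now functions of $x$ as well. The resolvents $(1-uX)^{-1}$ are bounded uniformly in $x$ and $|u|\leq1$, which justifies all differentiations under the integral sign below.

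For $\mu\in\cP$ we define
\[
 F:=2\int\frac{ab}\ell,\qquad g(\xi):=2\int_0^1\frac{\xi a+b}\ell\,r_u(\xi)\dd u,\qquad\cE:=4\iint J,
\]
where
\begin{equation}\label{eq:J}
 J:=\frac13(p-\tp)^2\big((p+\tp)[\ell]+[a]\big)+(p-\tp)(q^2-\tq^2)[\ell]+(q^2+\tq^2)[a]-2q\tq\,C .
\end{equation}

\begin{lemma}[Riccati identity]\label{lem:Riccati}
Let $\zeta:=D\phi-(g(X)-2F)\phi$. Then $\Re\inner{\zeta,\phi}=0$ and, almost everywhere on $\{\rho>0\}$,
\begin{equation}\label{eq:Riccati}
 |D\phi|^2=\frac{\pi^2}3+DF+2F^2+|\zeta|^2+\cE .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\int g\dd\mu=2F$. The function $M(u):=\inner{\phi,(1-uX)^{-1}\phi}$ satisfies $M(\pm u)=a\pm ub$ and
\[
 DM=2\Re\inner{D\phi,(1-uX)^{-1}\phi}-2uM^2 .
\]
Its even and odd parts in $u$ give
\begin{equation}\label{eq:Dab}
 Da=2\Re\inner{D\phi,r_u(X)\phi}-4u^2ab,\qquad Db=2\Re\inner{D\phi,Xr_u(X)\phi}-2(a^2+u^2b^2).
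\end{equation}
Hence $DF=2\Re\inner{D\phi,g(X)\phi}-12\int\ell^2f$, where $f:=\frac13p^3+pq^2$. Completing the square, we get
\begin{equation}\label{eq:square}
 |D\phi|^2-DF-2F^2-|\zeta|^2=12\int\ell^2f-\Big(\int g^2\dd\mu-2F^2\Big).
\end{equation}
By \eqref{eq:partial}, the last bracket equals $4\iint I$, where
\begin{align*}
 I&:=\frac1{\ell\tl}\Big(a\tilde a[a]+(a\tilde b+\tilde ab)[u^2b]+b\tilde b[u^2a]-2a\tilde ab\tilde b\Big)\\
 &\phantom{:}=p\tp\,[a]+\frac{\ell q^2\tp-\tl\tq^2p}{u^2-v^2}+2q\tq\,C .
\end{align*}
We claim that
\begin{equation}\label{eq:IJ}
 I+J=[\ell f]+(f+\tilde f)[\ell].
\end{equation}
To see this, multiply by $u^2-v^2$ and insert $a=\ell p$. Both sides become linear in $(\ell,\tl)$ and antisymmetric in $(u,v)$, so it suffices to compare the coefficients of $\ell$. They agree, because
\[
 p^2\tp+q^2\tp+\tfrac13(p-\tp)^2(2p+\tp)+(p-\tp)(q^2-\tq^2)+p(q^2+\tq^2)=2f+\tilde f .
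\]
The function $\ell f=(\frac13a^3+u^2ab^2)/\ell^2$ is continuous and of bounded variation on $[0,1]$, and equals $\frac13$ at $u=0$. So \eqref{eq:IJ} and Lemma~\ref{lem:integrals} give $\iint(I+J)=3\int\ell^2f-\frac{\pi^2}{12}$. Inserting this in \eqref{eq:square} proves \eqref{eq:Riccati}.
\end{proof}

The coefficient $2$ in front of $F^2$ is what produces the gradient coefficient $1$.

\begin{lemma}[Integration of a Riccati inequality]\label{lem:integrate}
Let $\Phi$ be real, bounded and locally absolutely continuous on $\{\rho>0\}$, and let $k$ be bounded and measurable. If $|D\phi|^2\geq k+D\Phi+2\Phi^2$ almost everywhere on $\{\rho>0\}$, then $T[\gamma]+G(\rho)\geq\int_\R k\rho^3$.
\end{lemma}

\begin{proof}
Since $|U'|^2=\frac{(\rho')^2}{4\rho}+\rho^3|D\phi|^2$, the assumption gives
\[
 |U'|^2+\frac{(\rho')^2}{4\rho}\geq k\rho^3+(\rho^2\Phi)'+2\rho^3\Big(\Phi-\frac{\rho'}{2\rho^2}\Big)^2 .
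\]
Drop the square and integrate over each component of $\{\rho>0\}$. There are no boundary terms, because $\rho$ tends to zero at both ends of the component.
\end{proof}

\subsection{Positivity of the remainder}

The second assertion of the next lemma is used only in Section~\ref{sec:finite}.

\begin{lemma}[Pointwise positivity]\label{lem:positive}
For every $\mu\in\cP$ we have $J\geq0$ on $(0,1)^2$. If $\min\{u,v\}\leq\frac12$, then
\begin{equation}\label{eq:coercive}
 300\,J\geq(p+\tp)(p-\tp)^2+\nu\,(q^2+\tq^2).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $u<v$, so that $\ell<\tl$. Put
\[
 \Theta:=\frac{[a]}{[\ell]}=\frac{\tl\tp-\ell p}{\tl-\ell}=\tp+\frac{\ell(\tp-p)}{\tl-\ell}\geq0,\qquad\Sigma:=p+\tp+\Theta,\qquad R:=\sqrt{\frac{\Sigma\Theta}3}.
\]
By \eqref{eq:basic},
\begin{equation}\label{eq:AB}
 J\geq[\ell](A+B)+2(1-uv)|q\tq|\,[a],
\end{equation}
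where
\[
 A:=\frac\Sigma3(p-\tp)^2+\Theta(|q|-|\tq|)^2,\qquad B:=(p-\tp)(q^2-\tq^2).
\]
Since $A\geq2R\,|p-\tp|\,\big||q|-|\tq|\big|$, we have for $\vartheta\geq0$ the implication
\begin{equation}\label{eq:implication}
 |q|+|\tq|\leq2\vartheta R\quad\Longrightarrow\quad|B|\leq\vartheta A .
\end{equation}

\textbf{Step 1: positivity.} It suffices to show that $|q|,|\tq|\leq R$ whenever $B<0$. There are two cases.

(a) Suppose $p<\tp$ and $|q|>|\tq|$. Then $\Theta>\tp>p$, hence $R\geq p$ and $|\tq|<|q|\leq uR$.

(b) Suppose $p>\tp$ and $|q|<|\tq|$. Then $\Theta<\tp<p$. For $M(u)=\int(1-u\xi)^{-1}\dd\mu$, the Cauchy--Schwarz inequality gives
\[
 \frac1{M(u)}=\min\Big\{\int(1-u\xi)\chi^2\dd\mu:\int\chi\dd\mu=1\Big\},
\]
so $1/M$ is concave on $(-1,1)$. Its even part is therefore non-increasing on $[0,1)$. Since $M(\pm u)=\ell(p\pm q)$, this says that $\ell(p-q^2/p)$ is non-decreasing. Consequently,
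\[
 \ell\Big(p-\frac{\tq^2}p\Big)<\ell\Big(p-\frac{q^2}p\Big)\leq\tl\Big(\tp-\frac{\tq^2}{\tp}\Big).
\]
Using $\tl p-\ell\tp=(\tl-\ell)(p+\tp-\Theta)$, we can rewrite this as
\begin{equation}\label{eq:qbound}
 \tq^2<\frac{p\tp\,\Theta}{p+\tp-\Theta}=\frac{3p\tp}{(p+\tp)^2-\Theta^2}\,R^2 .
\end{equation}
As $\Theta^2\leq p\tp$ and $(p+\tp)^2\geq4p\tp$, we get $|q|<|\tq|<R$.

\textbf{Step 2: coercivity.} Let $u\leq\frac12$ and $B<0$. We check that \eqref{eq:implication} applies with $\vartheta=0.97$. In case (a) it applies with $\vartheta=\frac12$. In case (b) with $\Theta\leq\frac34p$, we have $\Theta^2\leq\frac34p\tp$, and \eqref{eq:qbound} gives $\tq^2\leq\frac{12}{13}R^2$. In case (b) with $\Theta>\frac34p$, we have $R\geq\Theta>\frac32|q|$, so that $|q|+|\tq|\leq\frac53R$.

Thus $A+B\geq0.03A$, whatever the sign of $B$. Since $1-uv\geq\frac12$, \eqref{eq:AB} yields
\[
 J\geq0.03\Big(\frac{[\ell]\Sigma}3(p-\tp)^2+[a](q^2+\tq^2)\Big),
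\]
and \eqref{eq:coercive} follows from \eqref{eq:basic}.
\end{proof}

\subsection{Proof on the real line}

\begin{proof}[Proof of inequality \eqref{eq:line}]
If $\|\gamma\|<1$, Lemmas~\ref{lem:Riccati} and~\ref{lem:positive} allow us to apply Lemma~\ref{lem:integrate} with $\Phi=F$ and $k=\pi^2/3$. In general, apply this to $\theta\gamma$ and let $\theta\uparrow1$.
\end{proof}

To see that $\pi^2/3$ is optimal, we use the optimizers of \eqref{eq:CG} found in \cite{CG}. Let $N\in\N$, $\rho=N/(\pi\cosh x)$ and $S(x)=N^{-1}\int_{-\infty}^x\rho$. The $N$ functions $\sqrt{\rho/N}\,\ee^{2\pi ijS}$, with $j=-\frac{N-1}2,\dots,\frac{N-1}2$, are orthonormal. The projection $\gamma$ onto their span has density $\rho$, and
\begin{equation}\label{eq:PT}
 T[\gamma]=G(\rho)+\cTF\Big(1-\frac1{N^2}\Big)\int_\R\rho^3,\qquad G(\rho)=\frac N8=\frac{\pi^2}{4N^2}\int_\R\rho^3 .
\end{equation}
This proves the upper bound in \eqref{eq:finite} for every real $\lambda$, and letting $N\to\infty$ shows that $\pi^2/3$ cannot be increased. The gradient coefficient is treated next.

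\subsection{Proof on the torus and optimality of the gradient coefficient}

\begin{lemma}[From the line to the torus]\label{lem:lift}
Let $\lambda\in\R$. If $T[\gamma]+\lambda G(\rho_\gamma)\geq\cTF\int_\R\rho_\gamma^3$ on $\mathfrak S(\R)$, then $T[\gamma]+\lambda G(\rho_\gamma)\geq\cTF\big(\int_\T\rho_\gamma^3-\cS(\rho_\gamma)\big)$ on $\mathfrak S(\T)$.
\end{lemma}

\begin{proof}
Let $U\in\mH^1(\T;\mathcal H)$ represent $\gamma$, and view $U$ and $\rho=|U|^2$ as periodic functions on $\R$. For $\epsilon>0$, choose $\sigma$ with $\sigma'=\cS(\rho+\epsilon)/(\rho+\epsilon)$. Then $\sigma(x+1)=\sigma(x)+1$ and $\int_\T\rho(\sigma')^2\leq\cS(\rho+\epsilon)$. Define
\[
 \widehat U(x)(k):=\ee^{ik\sigma(x)}U(x),\qquad\widehat U(x)\in\widehat{\mathcal H}:=\mL^2\big((-\pi,\pi),\tfrac{\mathrm dk}{2\pi};\mathcal H\big).
\]
We have $|\widehat U|^2=\rho$ and $|\widehat U'|^2=|U'|^2+\cTF\rho(\sigma')^2$. For $f\in\widehat{\mathcal H}$, Parseval's identity gives
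\[
 \int_0^1\sum_{n\in\Z}|\inner{\widehat U(x+n),f}|^2\dd x=\int_0^1\int_{-\pi}^\pi|\inner{U(x),f(k)}|^2\,\frac{\mathrm dk}{2\pi}\dd x\leq|f|^2 .
\]
Hence $\chi_n\widehat U$ is admissible on $\R$, where $\chi_n(x)=(1-\operatorname{dist}(x,[0,n]))_+$. Apply the assumed inequality to it, divide by $n$ and let $n\to\infty$. The result is $T[\gamma]+\cTF\cS(\rho+\epsilon)+\lambda G(\rho)\geq\cTF\int_\T\rho^3$. Finally let $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus} and end of the proof of Theorem~\ref{thm:line}]
Inequality \eqref{eq:torus} follows from \eqref{eq:line} and Lemma~\ref{lem:lift}. For odd $N$, the Fermi sea has $\rho=\cS(\rho)=N$ and $T=\cTF(N^3-N)$, so it gives equality.

Now let $N\geq3$ be odd and $e_j=\ee^{2\pi ijx}$. For small $\epsilon$ and $1\leq j\leq\frac{N-1}2$, put
\[
 \psi_j:=\cos\vartheta_j\,e_j+\sin\vartheta_j\,e_{j-N},\qquad\vartheta_j:=\frac{N\epsilon}{4\Lambda_N(N-2j)},\qquad\Lambda_N:=\sum_{j=1}^{(N-1)/2}\frac1{N-2j}.
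\]
The functions $e_0,\psi_j,\overline{\psi_j}$ are orthonormal. The projection $\gamma$ onto their span has density
\[
 \rho=N+2\sum_j\sin(2\vartheta_j)\cos(2\pi Nx)=N\big(1+(\epsilon+O(\epsilon^3))\cos(2\pi Nx)\big),
\]
and $T[\gamma]=\cTF(N^3-N)+8\pi^2N\sum_j(N-2j)\sin^2\vartheta_j$. Up to errors $O(\epsilon^3)$ at fixed $N$,
\[
 T[\gamma]=\cTF(N^3-N)+\frac{\pi^2N^3\epsilon^2}{2\Lambda_N},\qquad G(\rho)=\frac{\pi^2N^3\epsilon^2}2,\qquad\int_\T\rho^3=N^3\Big(1+\frac32\epsilon^2\Big).
\]
Since $\cS(\rho)\leq N$ by Jensen's inequality,
\[
 T[\gamma]+\lambda G(\rho)-\cTF\Big(\int_\T\rho^3-\cS(\rho)\Big)\leq\frac{\pi^2N^3\epsilon^2}2\Big(\lambda-1+\frac1{\Lambda_N}\Big)+O(\epsilon^3).
\]
As $\Lambda_N\to\infty$, for any $\lambda<1$ this is negative once $N$ is large and then $\epsilon$ is small. So the coefficient $\lambda$ fails on the torus. By Lemma~\ref{lem:lift}, it fails on the line too.
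\end{proof}

\section{The finite-size correction}\label{sec:finite}

We deduce Theorem~\ref{thm:finite} from the following refinement of \eqref{eq:line}.

\begin{proposition}[Slowly varying correction]\label{prop:master}
Let $\beta\in C^1([0,1];\R)$ and $\epsilon>0$. For all sufficiently large real $N$, every $\gamma\in\mathfrak S(\R)$ with $\Tr\gamma\leq N$ and density $\rho$ satisfies
\[
 T[\gamma]+G(\rho)\geq\int_\R\Big(\cTF-\frac{\beta'(S)+\beta(S)^2+\epsilon}{6N^2}\Big)\rho^3,\qquad S(x):=\frac1N\int_{-\infty}^x\rho .
\]
\end{proposition}

We will apply Lemma~\ref{lem:integrate} to $F$ plus a small multiple of $V^2$, where
\[
 h(\xi):=\int_0^1\ell\,r_u(\xi)\dd u,\qquad V:=\frac6{\pi^2}\int h\dd\mu=\frac6{\pi^2}\int\ell a .
\]
The derivative of $V$ involves the quantities
\begin{equation}\label{eq:K}
 Z:=\int Kq,\qquad K(u):=\frac12u\ell^2a-u\ell\int_0^1\big([a]-\tp[\ell]\big)\dd v+\int_0^1v\tl\,C\dd v .
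\end{equation}

\begin{lemma}[Derivative of the perturbation]\label{lem:DV}
In the setting of Lemma~\ref{lem:Riccati},
\[
 DV+2FV=\frac{12}{\pi^2}\Re\inner{\zeta,h(X)\phi}+\frac{24}{\pi^2}Z .
\]
\end{lemma}

\begin{proof}
Put $f:=u^2b=u\ell q$. By \eqref{eq:partial}, $\int gr_u\dd\mu=2\int_0^1(\tp[f]+u\tq\,C)\dd v+Fa$. So \eqref{eq:Dab} and the definition of $\zeta$ give
\[
 Da+2Fa=2\Re\inner{\zeta,r_u(X)\phi}+4\int_0^1\big(\tp[f]+u\tq\,C\big)\dd v-4af .
\]
We multiply by $6\ell/\pi^2$ and integrate in $u$. It remains to show that
\begin{equation}\label{eq:Zid}
 \iint\ell\tp[f]+\iint u\ell\tq\,C-\int\ell af=Z .
\end{equation}
Comparing the coefficients of $f$ and $\tilde f$, one finds
\[
 (\ell\tp+\tl p)[f]=2[af]-f\big([a]+(p-\tp)[\ell]\big)-\tilde f\big([a]+(\tp-p)[\ell]\big).
\]
By symmetry and Lemma~\ref{lem:integrals}, it follows that $\iint\ell\tp[f]=\frac32\int\ell af-\iint f([a]-\tp[\ell])$. This gives \eqref{eq:Zid} after exchanging $u$ and $v$ in its second term.
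\end{proof}

Below, $\lesssim$ denotes an inequality up to a universal constant.

\begin{lemma}[Control by the remainder]\label{lem:control}
For every $\mu\in\cP$ we have $\cE>0$ and
\begin{equation}\label{eq:global}
 V|Z|+V^2+V^4+V^2\Var_\mu h\lesssim1+\cE .
\end{equation}
Along any sequence in $\cP$ with $\cE\to0$,
\begin{equation}\label{eq:limits}
 V\to1,\qquad\Var_\mu h\to\frac{\pi^4}{180},\qquad\limsup\frac{Z^2}\cE\leq\frac{\pi^4}{180}.
\end{equation}
\end{lemma}

\begin{proof}
If $\cE=0$, then $p$ is constant by \eqref{eq:coercive}. This is impossible, since $a$ is bounded and $\ell$ is not.

\textbf{Step 1: a priori bounds.} For $u\leq\frac12$ we have $p\leq\frac43$, so \eqref{eq:coercive} implies $\int p^3\lesssim1+\cE$. The function $a$ is non-decreasing, so $a(u)^3\int_u^1\ell^{-3}\leq\int p^3$. Since $\int_u^1\ell^{-3}\gtrsim(1-u)^{6/5}$, the number
\[
 m:=\sup_u\,(1-u)^{2/5}a(u)\geq1\qquad\text{satisfies}\qquad m^3\lesssim1+\cE .
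\]
For $u<v$, \eqref{eq:partial} gives $[a]\leq\tilde a/(1-u)$ and $[\ell]\leq\tl/(1-u)$. Let $W$ be the symmetric kernel equal to $\tl(1-v)^{-2/5}(1-u)^{-1}$ for $u<v$. Then
\begin{equation}\label{eq:W}
 [a],\ C,\ \tp[\ell]\leq mW,\qquad\int_0^1\tl\,W\dd v\lesssim\ell^3(1-u)^{-2/5},
\end{equation}
where the last bound uses that $\ell$ is comparable to $1-\log(1-u)$. Hence
\begin{equation}\label{eq:Kbound}
 |K|\lesssim m\,\ell^4(1-u)^{-2/5},
\end{equation}
and the right-hand side is square integrable. As $|q|\leq a\leq m(1-u)^{-2/5}$, we get $|Z|\lesssim m^2$. Similarly, $\Var_\mu h=\iint uv\ell\tl\,C\lesssim m$. Finally, $a\leq(1-u)^{-1}$ gives $a\leq m^{1/2}(1-u)^{-7/10}$, so $V\lesssim m^{1/2}$. This proves \eqref{eq:global}.

\textbf{Step 2: convergence.} Let $\mu_n\in\cP$ with $\cE_n\to0$. It suffices to prove \eqref{eq:limits} along a subsequence of any given subsequence, so we may assume that $\mu_n$ converges weakly on $[-1,1]$. Then $a_n$, $[a_n]$ and $C_n=uv\Cov_{\mu_n}(\xi^2r_u,\xi^2r_v)$ converge uniformly for $u,v\leq w$, for every $w<1$. By \eqref{eq:coercive} and Fatou's lemma the limit of $p_n$ is constant, and it equals $1$ because $p_n(0)=1$. The three limits are therefore $\ell$, $[\ell]$ and $C_0$. In particular $\nu_n=[a_n](0,0)\to\frac13$.

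The numbers $m_n$ are bounded, so Step 1 permits dominated convergence. With \eqref{eq:values} and \eqref{eq:I2} we obtain $V_n\to1$, $\Var_{\mu_n}h\to\frac16\int u^2\ell^4=\frac{\pi^4}{180}$, and
\begin{equation}\label{eq:K0}
 K_n\to K_0:=\tfrac23u\ell^3\qquad\text{in }\mL^2(0,1).
\end{equation}

\textbf{Step 3: the limiting quadratic form.} By \eqref{eq:coercive}, the functions $y_n:=q_n/\sqrt{\cE_n}$ are bounded in $\mL^2(0,1)$, and we may assume $y_n\rightharpoonup y$. Then $Z_n/\sqrt{\cE_n}\to\int K_0y$ by \eqref{eq:K0}. Consider
\[
 \mathcal Q(y):=\iint\big((y^2+\tilde y^2)[\ell]-2y\tilde y\,C_0\big).
\]
Its integrand is a non-negative quadratic form in $(y,\tilde y)$, because $0\leq C_0\leq[\ell]$. On $(0,w)^2$, formula \eqref{eq:J} and Step 2 give
\[
 \frac{J_n}{\cE_n}\geq(y_n^2+\tilde y_n^2)[\ell]-2y_n\tilde y_nC_0-o(1)(y_n^2+\tilde y_n^2),
\]
with $o(1)$ uniform. Outside this square $J_n\geq0$. Weak lower semicontinuity, followed by $w\uparrow1$, shows that $\mathcal Q(y)\leq\frac14$.

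Now let $y_*:=u\ell$. By \eqref{eq:I2}, the polarization of $\mathcal Q$ satisfies
\[
 \mathcal Q(y_*,y)=\int\big(u\ell^3-\tfrac13u\ell^3\big)y=\int K_0y,
\]
with absolutely convergent integrals. In the same way $\mathcal Q(y_*)=\frac23\int u^2\ell^4=\frac{\pi^4}{45}$. The Cauchy--Schwarz inequality gives $(\int K_0y)^2\leq\mathcal Q(y_*)\mathcal Q(y)\leq\frac{\pi^4}{180}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:master}]
The threshold for $N$ will not depend on $\gamma$, so we may again assume $\|\gamma\|<1$. Put
\[
 \eta:=\frac{\beta(S)}{6N},\qquad\delta:=D\eta=\frac{\beta'(S)}{6N^2},\qquad\Phi:=F+\eta V^2 .
\]
Then $D\Phi+2\Phi^2=DF+2F^2+\delta V^2+2\eta V(DV+2FV)+2\eta^2V^4$. We insert Lemmas~\ref{lem:Riccati} and~\ref{lem:DV}. Since $\Re\inner{\zeta,\phi}=0$, we have $|\Re\inner{\zeta,h(X)\phi}|\leq|\zeta|(\Var_\mu h)^{1/2}$. Minimizing over $|\zeta|$ gives
\[
 |D\phi|^2-D\Phi-2\Phi^2\geq\cTF-\delta-6\eta^2+\Xi(\mu,\eta,\delta),
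\]
where
\[
 \Xi:=\cE-\frac{48}{\pi^2}\eta VZ+\delta(1-V^2)+\eta^2\Big(6-2V^4-\frac{144}{\pi^4}V^2\Var_\mu h\Big).
\]
By Lemma~\ref{lem:integrate}, it suffices to show that $6N^2\Xi\geq-\epsilon$ for large $N$, uniformly over $\mu\in\cP$ and $N|\eta|,N^2|\delta|\leq\|\beta\|_{C^1}$.

Suppose this fails along a sequence with $N\to\infty$. Then $\Xi<0$, and \eqref{eq:global} gives $\cE\leq O(N^{-1})(1+\cE)$. Hence $\cE\to0$ and \eqref{eq:limits} applies. Since $\cE-\frac{48}{\pi^2}\eta VZ\geq-\frac{576}{\pi^4}\eta^2V^2Z^2/\cE$, we find
\[
 \Xi\geq\eta^2\Big(6-2-\frac{144}{180}-\frac{576}{180}\Big)-o(N^{-2})=-o(N^{-2}),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The upper bound follows from \eqref{eq:PT}. Define $\varepsilon_N\geq0$ by $c_N(1)=\cTF(1+\frac{2-\varepsilon_N}{4N^2})$. The lower bound for every $\lambda\geq1$ is then obtained by adding $\lambda-1$ times \eqref{eq:Nagy}.

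For $0<\alpha<\pi$, the function $\beta(s)=-\alpha\tan(\alpha(s-\frac12))$ is smooth on $[0,1]$ and satisfies $\beta'+\beta^2=-\alpha^2$. Proposition~\ref{prop:master} gives $\liminf N^2(c_N(1)-\cTF)\geq\alpha^2/6$. Letting $\alpha\uparrow\pi$ shows that $\varepsilon_N\to0$. Finally, $c_N(1)$ is non-increasing in $N$ and exceeds $\cTF$ for large $N$. Thus $\varepsilon_N<2$ for all $N$.
\end{proof}

\section{Approximation of the kinetic-energy functional}\label{sec:DFT}

It remains to prove Corollary~\ref{cor:two} and Theorem~\ref{thm:expansion}. Fix $\sqrt\rho\in\mH^1(\R)$ with $\int_\R\rho=1$, and let $S(x)=\int_{-\infty}^x\rho$. For real $\beta\in C^1([0,1])$, an integration by parts gives
\begin{equation}\label{eq:Gbeta}
 \cG(\beta):=-\int_\R\big(\beta'(S)+\beta(S)^2\big)\rho^3=4G(\rho)-\int_{\{\rho>0\}}\Big(\beta(S)-\frac{\rho'}{\rho^2}\Big)^2\rho^3 .
\end{equation}
The map $S$ is injective on $\{\rho>0\}$, and smooth functions are dense in $\mL^2$ of the push-forward of $\rho^3\dd x$ under $S$. Therefore
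\begin{equation}\label{eq:sup}
 \sup_{\beta\in C^\infty([0,1])}\cG(\beta)=4G(\rho).
\end{equation}

\begin{lemma}[Deformed sine kernels]\label{lem:trial}
Let $N>0$, let $Y\in C^\infty([0,1])$ with $Y'>0$, and put $\beta=-Y''/(2Y')$. Suppose that the operator with kernel
\[
 Q(s,t):=\sqrt{Y'(s)Y'(t)}\;\frac{\sin(\pi N(s-t))}{\pi(Y(s)-Y(t))}
\]
satisfies $0\leq Q\leq1$ on $\mL^2(0,1)$. Then
\[
 T_{\rm L}(N\rho)\leq\cTF N^3\int_\R\rho^3+NG(\rho)-\frac N3\cG(\beta).
\]
\end{lemma}

\begin{proof}
The kernel is smooth, and Taylor expansion gives
\[
 Q(s,t)=N-\frac N6\big(\pi^2N^2+\beta'(s)+\beta(s)^2\big)(s-t)^2+O(|s-t|^3).
\]
The map $f\mapsto\sqrt\rho\,f\circ S$ is an isometry from $\mL^2(0,1)$ to $\mL^2(\R)$. Hence the kernel $\gamma(x,y)=\sqrt{\rho(x)\rho(y)}\,Q(S(x),S(y))$ defines an operator $0\leq\gamma\leq1$ with density $N\rho$. Its kinetic energy is
\[
 T[\gamma]=NG(\rho)+\int_\R\rho^3\,(\partial_s\partial_tQ)(S,S),
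\]
and $(\partial_s\partial_tQ)(s,s)=\frac N3(\pi^2N^2+\beta'+\beta^2)$ by the expansion above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The lower bound and its optimality are Theorem~\ref{thm:line}. For $Y(s)=s$, the operator $Q$ is the compression of a Fourier projection, and Lemma~\ref{lem:trial} gives the March--Young upper bound for every real $N>0$. Its constant is optimal: $T_{\rm L}(N\rho)\geq NG(\rho)$ because $|U'|\geq\big||U|'\big|$, and the Thomas--Fermi term is negligible as $N\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Put $\Delta_N:=N^{-1}\big(T_{\rm L}(N\rho)-\cTF N^3\int_\R\rho^3\big)$. By \eqref{eq:sup}, it suffices to show that every real $\beta\in C^\infty([0,1])$ satisfies
\begin{equation}\label{eq:sandwich}
 -G(\rho)+\tfrac16\cG(\beta)\leq\liminf\Delta_N\leq\limsup\Delta_N\leq G(\rho)-\tfrac13\cG(\beta).
\end{equation}
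The first inequality is Proposition~\ref{prop:master} for states with density $N\rho$.

For the last one, define $Y$ by $Y(0)=0$ and $Y'(s)=\exp(-2\int_0^s\beta)$. Extend the positive function $(Y^{-1})'$ from $[0,Y(1)]$ to a non-negative $f\in C_c^\infty(\R)$. Convolving $f$ with a narrow Poisson kernel and taking Riemann sums, we see that $f$ is a $C^1$-limit of finite positive combinations of Poisson kernels. After rounding the coefficients to multiples of $1/N$, a diagonal argument gives functions
\[
 f_N(y)=\frac1{\pi N}\sum_j\frac{\operatorname{Im}z_j}{|y-z_j|^2},\qquad\|f_N-f\|_{C^1(\R)}\to0 .
\]
Here $(z_j)$ is a finite family in the upper half-plane, depending on $N$, with repetitions allowed.

Let $\sigma_N(y)=\int_0^yf_N$. On the real line, the Blaschke product $\mathcal B(y)=\prod_j\frac{y-z_j}{y-\bar z_j}$ equals $\mathcal B(0)\ee^{2\pi iN\sigma_N(y)}$. Let $\Pi$ be the orthogonal projection of $\mL^2(\R)$ onto the Hardy space of the upper half-plane. Multiplication by $\mathcal B$ is unitary and maps this space into itself, so $\Pi-\mathcal B\Pi\overline{\mathcal B}$ is an orthogonal projection. Its kernel is
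\[
 \frac{\mathcal B(y)\overline{\mathcal B(y')}-1}{2\pi i(y-y')}=\ee^{i\pi N\sigma_N(y)}\,\frac{\sin\big(\pi N(\sigma_N(y)-\sigma_N(y'))\big)}{\pi(y-y')}\,\ee^{-i\pi N\sigma_N(y')}.
\]
Since $f>0$ in a neighbourhood of $[0,Y(1)]$, the inverse $Y_N:=\sigma_N^{-1}$ is defined on $[0,1]$ for large $N$, and $Y_N\to Y$ in $C^2([0,1])$. Remove the phases, compress to $(0,Y_N(1))$, and substitute $y=Y_N(s)$. This shows that $Y_N$ satisfies the hypothesis of Lemma~\ref{lem:trial}.

Thus $\Delta_N\leq G(\rho)-\frac13\cG(\beta_N)$, where $\beta_N=-Y_N''/(2Y_N')$ converges uniformly to $\beta$. By the second expression in \eqref{eq:Gbeta}, $\cG(\beta_N)\to\cG(\beta)$. This proves \eqref{eq:sandwich}.
\end{proof}

\end{document}
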